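\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\La{\Lambda}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\coker{coker}

\begin{document}

\title{The $\Z$-genus of links by completing Seifert matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feller, Park and Powell that describes the $\Z$-genus of a boundary link by its Blanchfield form and by cobordisms in $S^3$. The knot case is not assumed. The topological part of the proof makes no use of the boundary link hypothesis, so it also shows that the $\Z$-genus of every link equals its algebraic genus, as conjectured by Feller and Lewark.
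\end{abstract}

\maketitle

\section{Introduction}

Links in $S^3$ are oriented and nonempty. We denote the exterior of a link $L$ by $X_L$, and its $0$-framed surgery by $M_L$. We call $L$ a \emph{boundary link} when its components have pairwise disjoint Seifert surfaces.

Put $\La:=\Z[t,t^{-1}]$, with the involution $\overline t=t^{-1}$. We write $B^*$ for the conjugate transpose of a matrix $B$, and $\doteq$ for equality up to a unit of $\La$. Homology with $\La$ coefficients is the homology of the infinite cyclic cover in which every oriented meridian acts as $t$. For a boundary link, the torsion submodule $TH_1(M_L;\La)$ carries the Blanchfield form $\Bl_L$.

\begin{definition}
A compact, connected, oriented, locally flat surface $P\subseteq D^4$ with oriented boundary $L$ is a \emph{$\Z$-surface} for $L$ if $\pi_1(D^4\smallsetminus P)\cong\Z$. The least genus of such a surface is the \emph{$\Z$-genus} $g_\Z(L)$.
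\end{definition}

Our purpose is to give a simpler proof of the following result \cite[Theorem~1.1]{FPP}.

\begin{theorem}[Feller--Park--Powell]\label{thm:main}
For a boundary link $L$ with $r$ components and an integer $g\geq0$, these conditions are equivalent.
\begin{enumerate}[font=\upshape]
\item There is a $\Z$-surface of genus $g$ for $L$.
\item The form $\Bl_L$ on $TH_1(M_L;\La)$ is presented by a Hermitian $2g\times 2g$ matrix $A$ over $\La$ for which $A(1)$ has signature zero.
\item Some connected, oriented surface of genus $g$ embedded in $S^3$ has $r+1$ boundary components, of which $r$ form $L$ and the last is a knot with Alexander polynomial $1$.
\end{enumerate}
\end{theorem}

In \cite{FPP}, the implication (2) $\Rightarrow$ (3) is reduced to the case of knots. That case is the main theorem of Feller and Lewark \cite{FL24}, which in turn rests on Borodzik and Friedl's characterisation of the algebraic unknotting number \cite{BF14}. For (1) $\Rightarrow$ (2), one constructs a $4$-manifold with boundary $M_L$, finds a basis of immersed surfaces for its localised second homology, computes its signature, and adapts work of Conway \cite{Con} to relate its intersection form to $\Bl_L$. We replace all of these steps by introducing a fourth condition.

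\begin{definition}
A square matrix $U$ is \emph{$t$-skew} if $U=-tU^*$. The basic example is
\[[\Theta]:=t\Theta-\Theta^*,\]
where $\Theta$ is any square matrix over $\La$. An \emph{$n$-completion} of a $t$-skew matrix $U$ is a $t$-skew matrix that is invertible over $\La$ and has the form
\begin{equation}\label{eq:G}
G=\bp U&B\\-tB^*&C\ep,\qquad C\text{ of size }n.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:all}
Let $L$ be any link with $r$ components, and let $V$ be a Seifert matrix of any connected Seifert surface $F$ for $L$. Then each of \textup{(1)} and \textup{(3)} is equivalent to the following.
\begin{enumerate}[font=\upshape,start=4]
\item The matrix $[V]=tV-V^T$ has a $(2g+r-1)$-completion.
\end{enumerate}
\end{theorem}

Here is the idea. A $\Z$-surface and a pushed-in copy of $F$ together form a closed surface in $S^4$. The intersection form of its exterior, divided by $t^{-1}-1$, is a completion of $[V]$. Conversely, after adding tubes to $F$, a completion can be taken to be $[\Theta]$ with $\Theta$ an integer matrix. Then $\Theta$ tells us how to attach $2g+r-1$ bands to $F$ so that the new boundary is a knot with Alexander polynomial $1$. For boundary links, the equivalence of (2) and (4) is a computation with block matrices, and Theorem~\ref{thm:main} follows.

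Several ingredients have earlier sources. Lemmas~\ref{lem:Bl} and~\ref{lem:pushed} are standard, as is the proof of (3) $\Rightarrow$ (1). Exteriors of closed surfaces with group $\Z$ were studied by Conway and Powell \cite{CP}. Lemma~\ref{lem:linear} is a form of Higman's linearisation trick \cite{Hig}, which Ranicki \cite{Ran} used to pass from Blanchfield forms to Seifert forms. Lemma~\ref{lem:glue} imitates the gluing of lattices along their discriminant forms \cite{Nik}; compare the use of the inverse presentation matrix in \cite{BF14}. The rescaling in Lemma~\ref{lem:rescale} is applied to Seifert matrices in \cite[Section~4]{Ko} and \cite[Section~2.2]{BF15}. We include proofs of all of these.

\subsection{An application}
By \cite[Theorem~2]{FL18}, the \emph{algebraic genus} $g_{\rm alg}(L)$ of a link is the least $g$ for which (3) holds. Theorem~\ref{thm:all} therefore answers \cite[Question~1]{FL18}. To our knowledge the answer was previously known only for knots \cite{FL24} and boundary links \cite{FPP}.

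\begin{corollary}
Every link $L$ satisfies $g_\Z(L)=g_{\rm alg}(L)$.
\end{corollary}

\subsubsection*{Organisation}
Section~\ref{sec:prelim} contains background. Sections~\ref{sec:3D} and~\ref{sec:4D} prove Theorem~\ref{thm:all}. Section~\ref{sec:alg} completes the proof of Theorem~\ref{thm:main}.

\section{Blanchfield forms and Seifert surfaces}\label{sec:prelim}

Besides textbook material, including the existence of normal bundles for locally flat surfaces \cite[Section~9.3]{FQ}, we quote three results.
\begin{enumerate}[label=(\Roman*)]
\item\label{F} A knot with Alexander polynomial $1$ bounds a locally flat disc in $D^4$ whose complement has fundamental group $\Z$ \cite[Theorem~11.7B]{FQ}.
\item\label{S} Finitely generated projective $\La$-modules are free \cite{Swa}. Since $\La$ has global dimension two, it follows that $\Hom_\La(H,\La)$ is free whenever $H$ is finitely generated.
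\item\label{M} A unimodular symmetric integer matrix of size $2g$ and signature zero is congruent over $\Z$ to one whose upper left $g\times g$ block is zero. This follows from the classification of indefinite unimodular forms \cite[Chapter~II]{MH}.
\end{enumerate}
From now on Seifert surfaces are connected. The Seifert matrix for a basis $\{\gamma_i\}$ of $H_1(F)$ is $V_{ij}=\lk(\gamma_i,\gamma_j^+)$. For transverse chains in an infinite cyclic cover we put $\langle x,y\rangle:=\sum_k(x\cdot t^ky)\,t^k$.

\subsection{The Blanchfield form}
Let $x$ and $y$ be cycles representing classes in $TH_1(M_L;\La)$. Choose a $2$-chain $c$ with $\partial c=px$, where $0\neq p\in\La$. Then
\[\Bl_L(x,y)=p^{-1}\langle c,y\rangle\in\Q(t)/\La;\]
see \cite{Bla} and \cite[Chapter~2]{Hil}. A Hermitian or $t$-skew matrix $U$ over $\La$ with $\det U\neq0$ defines a form
\[\ell_U\colon\coker U\times\coker U\to\Q(t)/\La,\qquad\ell_U(v,w):=w^*U^{-1}v.\]
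A Hermitian matrix $A$ \emph{presents} $\Bl_L$ if $\ell_A$ is isometric to $\Bl_L$. Other conventions change $\Bl_L$ by a sign or by conjugation. This has no effect on (2), since $A$ may be replaced by $\pm A$ or $\pm\overline A$.

The next lemma is the usual Seifert matrix formula; compare \cite{Kea,Con}.

\begin{lemma}\label{lem:Bl}
A boundary link $L$ with $r$ components has a Seifert matrix $V$ with $[V]=0_{r-1}\oplus U$, where $\det U(1)=1$ and $\Bl_L\cong(1-t)\ell_U$.
\end{lemma}

\begin{proof}
Join disjoint Seifert surfaces $F_1,\dots,F_r$ for the components by $r-1$ tubes to obtain $F$. As a basis $\{\gamma_i\}$ take the meridians of the tubes, followed by bases of the $H_1(F_i)$. The meridians have zero linking with all these curves, so $[V]=0_{r-1}\oplus U$. The matrix $U(1)$ represents the sum of the intersection forms of the $F_i$, so it has determinant $1$. Each $F_i$ lifts to the infinite cyclic cover, so the longitudes vanish in $H_1(X_L;\La)$. Thus, by \cite[Theorem~6.5]{Lic},
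\[H_1(M_L;\La)\cong H_1(X_L;\La)\cong\coker[V]=\La^{r-1}\oplus\coker U.\]

The generators here are classes $e_i\in H_1(S^3\smallsetminus F)$ with $\lk(\gamma_j,e_i)=\delta_{ij}$. Represent them by combinations of small meridians of the bands of $F$, so that they and their parallel copies have zero mutual linking numbers. Choose $2$-chains $b_j^\pm$ in $S^3\smallsetminus F$ with
\[\partial b_j^+=\gamma_j^+-\textstyle\sum_iV_{ij}e_i,\qquad\partial b_j^-=\gamma_j^--\sum_iV_{ji}e_i.\]
Then $b_j^\pm\cdot e_k=\lk(\gamma_j^\pm,e_k)=\delta_{jk}$. The thin annulus between $\gamma_j^-$ and $\gamma_j^+$ has a lift $a_j$ with boundary $t\gamma_j^+-\gamma_j^-$. Hence $c_j:=a_j-tb_j^++b_j^-$ satisfies
\[\partial c_j=\textstyle\sum_i[V]_{ij}e_i,\qquad\langle c_j,e_k\rangle=(1-t)\delta_{jk}.\]
Put $\Delta:=\det U$. For vectors $v,w$ indexed by the block $U$, the chain $\sum_j(\Delta U^{-1}v)_jc_j$ has boundary $\Delta\sum_iv_ie_i$. Pairing it with $\sum_kw_ke_k$ and dividing by $\Delta$ gives $(1-t)w^*U^{-1}v$.
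\end{proof}

\subsection{Pushed-in Seifert surfaces}
Let $F$ be a Seifert surface for any link, with Seifert matrix $V$ of size $m$. Push its interior into $D^4$ and call the exterior $W_F$. For the following computation compare \cite{Ko}.

\begin{lemma}\label{lem:pushed}
We have $\pi_1(W_F)\cong\Z$ and $H_2(W_F;\La)\cong\La^m$, and the intersection form of $W_F$ over $\La$ has matrix $(t^{-1}-1)[V]$.
\end{lemma}

\begin{proof}
Cutting $W_F$ along the trace of the push gives a $4$-ball $N$. The two copies of the trace appear as $F\times[1,2]$ and $F\times[-2,-1]$ in a bicollar of $F\subseteq\partial N$. The infinite cyclic cover is a chain of balls $t^kN$, in which $(x,-u)\in t^kN$ is glued to $(x,u)\in t^{k+1}N$ for $u\in[1,2]$. So it is simply connected. By Mayer--Vietoris its second homology is freely generated over $\La$ by the cycles $z_j:=td_j^+-d_j^-$, where $d_j^\pm$ is a $2$-chain in $N$ bounded by $\gamma_j^\pm$.

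Intersection numbers in $N$ are linking numbers in $\partial N$. To compute $\langle z_j,z_i\rangle$, place the curves $\gamma_i^\pm$ further from $F$ than the curves $\gamma_j^\pm$. Then $d_j^\pm\cdot d_i^+=V_{ji}$ and $d_j^\pm\cdot d_i^-=V_{ij}$, so
\[\langle z_j,z_i\rangle=(1-t)V_{ij}+(1-t^{-1})V_{ji}=(t^{-1}-1)[V]_{ij}.\qedhere\]
\end{proof}

\section{(4) implies (3) implies (1)}\label{sec:3D}

In this section and the next, $L$ is any link with $r$ components and $n:=2g+r-1$.

Recall that if $V$ is a Seifert matrix for $L$, then so is the enlargement
\begin{equation}\label{eq:tube}
\bp V&\xi&0\\0&0&1\\0&0&0\ep
\end{equation}
for every integer column $\xi$. It is obtained by adding a tube to the positive side of the surface, along an arc whose linking with the basis curves is prescribed by $\xi$; see \cite[Chapter~8]{Lic}.

\begin{lemma}\label{lem:linear}
If \textup{(4)} holds, then there is a square integer matrix $\Theta$ with $\det[\Theta]\doteq1$ that becomes a Seifert matrix for $L$ when $n$ rows and the corresponding columns are deleted.
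\end{lemma}

\begin{proof}
Call a square matrix $\Theta$ over $\Z[t]$ with $n$ marked indices \emph{admissible} if $\det[\Theta]\doteq1$, all nonconstant entries lie in marked columns, and deleting the marked rows and columns leaves a Seifert matrix for $L$. We need an admissible matrix of degree zero.

Let $G$ be an $n$-completion of $[V]$, written as in \eqref{eq:G}. Multiply its last $n$ columns by $t^k$ and its last $n$ rows by $t^{-k}$. For large $k$ this gives a completion in which $B$ has entries in $t\Z[t]$. Write $G=\sum_jG_jt^j$ and put $\Theta:=\sum_{j\geq1}G_jt^{j-1}$. As $G$ is $t$-skew, $G_j=-G_{1-j}^T$, and so $G=[\Theta]$. Moreover $\Theta=\left(\begin{smallmatrix}V&*\\0&*\end{smallmatrix}\right)$. Hence $\Theta$ is admissible, with the last $n$ indices marked.

Now let $\Theta$ be admissible of positive degree. Write $\Theta=\Theta_0+tM$ with $\Theta_0:=\Theta(0)$. The unmarked columns of $M$ vanish. Keeping the same marked indices, put
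\[\Theta':=\bp\Theta_0&I&0\\0&0&I\\M&0&0\ep,\qquad\text{so that}\qquad[\Theta']=\bp[\Theta_0]&tI&-M^*\\-I&0&tI\\tM&-I&0\ep.\]
To the first block row of $[\Theta']$ add $t^{-1}M^*$ times the second and $t$ times the third. It becomes $([\Theta],0,0)$, so $\det[\Theta']\doteq\det[\Theta]$. Deleting the marked rows and columns of $\Theta'$ removes all nonzero entries of $M$. Up to reordering the basis, what remains arises from the previous Seifert matrix by enlargements \eqref{eq:tube}, one for each column of $I$. Thus $\Theta'$ is admissible of smaller degree, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:bands}
Let $F$ be a Seifert surface for $L$. Let $\Theta$ be a bilinear form on $H_1(F)\oplus\Z^n$ that extends the Seifert form, with $\Theta-\Theta^T$ unimodular. Then one can attach $n$ bands to $F$ in $S^3$ to obtain a Seifert surface $F'$ for a knot, whose Seifert form is isomorphic to $\Theta$.
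\end{lemma}

\begin{proof}
Attach $r-1$ bands that join up the boundary components, and then $g$ interlaced pairs of bands. This gives an oriented surface $F'\subseteq S^3$ with connected boundary. Let $\theta$ be its Seifert form.

Choose a basis of $H_1(F)$ consisting of symplectic pairs and a basis $c_1,\dots,c_{r-1}$ of the radical of the intersection form. It extends to a symplectic basis of any unimodular skew lattice containing $H_1(F)$ as a summand. Indeed, split off the given pairs, choose vectors dual to the $c_i$, and add multiples of the $c_i$ to make these vectors mutually orthogonal. Then split off the resulting pairs and take a symplectic basis of what is left. Doing this in both lattices, we may identify $H_1(F)\oplus\Z^n$ with $H_1(F')$, by the identity on $H_1(F)$, so that $\Theta-\Theta^T=\theta-\theta^T$. Then $\Theta-\theta$ is symmetric and vanishes on $H_1(F)\times H_1(F)$.

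View $F'$ as a disc with $m+n$ bands, of which the first $m$ belong to $F$. Let $\alpha_i\in\Hom(H_1(F'),\Z)$ count passages over the $i$th band. Then $\Theta-\theta$ is an integer combination of the forms
\[\alpha_j\otimes\alpha_j\quad\text{and}\quad\alpha_i\otimes\alpha_j+\alpha_j\otimes\alpha_i,\qquad j>m,\ i<j.\]
A full twist in band $j$ changes $\theta$ by the first form, and clasping band $j$ around band $i$ changes it by the second. Either sign can be achieved, and neither move disturbs $F$. So we can arrange that $\theta=\Theta$.
\end{proof}

\begin{proof}[Proof of \textup{(4)} $\Rightarrow$ \textup{(3)}]
Take $\Theta$ from Lemma~\ref{lem:linear}, and let $F$ realise the Seifert matrix that it contains. Setting $t=1$ shows that $\Theta-\Theta^T$ is unimodular, so Lemma~\ref{lem:bands} provides $F'$. The knot $J:=\partial F'$ has Alexander polynomial $\det[\Theta]\doteq1$. Let $\Gamma\subseteq F'$ be the union of the $n$ new bands with a collar of $\partial F$ in $F$. This surface is connected, and its boundary consists of $J$ and an isotopic copy of $L$. Since $\chi(\Gamma)=-n=2-2g-(r+1)$, it has genus $g$. Reversing its orientation gives the surface required in (3).
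\end{proof}

The last step is the usual one, as in \cite{FL18,FPP}.

\begin{proof}[Proof of \textup{(3)} $\Rightarrow$ \textup{(1)}]
Let $\Gamma$ be the given surface and $J$ its additional boundary component. As $\Gamma$ is connected, it has a Morse function to $[0,1]$ with $J$ at level $0$, with $L$ at level $1$, and with only saddles as critical points. The graph of this function is a cobordism in $S^3\times[0,1]$, whose exterior is obtained from $X_J\times[0,1]$ by attaching $2$-handles \cite[Section~6.2]{GS}. Cap off $J$ with the disc from \ref{F}. We obtain a surface of genus $g$ in $D^4$ with boundary $L$, and the fundamental group of its complement is a quotient of $\Z$. The first homology of the complement is $\Z$ by duality, so this is a $\Z$-surface.
\end{proof}

\section{(1) implies (4)}\label{sec:4D}

Let $P$ be a $\Z$-surface of genus $g$ for $L$, so that $b_1(P)=n$. Its exterior $W$ has boundary $X_L\cup Y$, where $Y$ is the normal circle bundle of $P$. In this section homology has $\La$ coefficients unless stated otherwise.

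\begin{lemma}\label{lem:free}
The module $H_i(W,X_L)$ is free of rank $n$ for $i=2$, and is zero otherwise.
\end{lemma}

\begin{proof}
The infinite cyclic cover of $W$ is simply connected, and those of $X_L$ and $Y$ are connected. So $H_i(W,X_L)=H_i(W,Y)=0$ for $i\leq1$. By universal coefficients, $H^i(W,Y)=0$ for $i\leq1$ and $H^2(W,Y)\cong\Hom_\La(H_2(W,Y),\La)$. The latter is free by \ref{S}. Poincar\'e--Lefschetz duality now shows that $H_i(W,X_L)=0$ for $i\geq3$ and that $H_2(W,X_L)$ is free. Its rank is $\chi(W,X_L)=1-\chi(P)=n$.
\end{proof}

\begin{proof}[Proof of \textup{(1)} $\Rightarrow$ \textup{(4)}]
Let $m$ be the size of $V$. Push $F$ into a second copy of $D^4$ and glue it to $P$ along $L$. The result is a closed surface $\Sigma\subseteq S^4$ with $b_1(\Sigma)=m+n$. Its exterior $E=W_F\cup_{X_L}-W$ has fundamental group $\Z$. By excision and Lemmas~\ref{lem:pushed} and~\ref{lem:free}, there is an exact sequence
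\[0\to H_2(W_F)\to H_2(E)\to H_2(W,X_L)\to0,\]
and it splits. So $H_2(E)$ has a basis of $m+n$ elements extending that of $H_2(W_F)$. In this basis the intersection form of $E$ is a Hermitian matrix $\lambda$ with upper left block $(t^{-1}-1)[V]$.

We have $H_1(E)=0$, and $H_0(E)=\La/(t-1)$ has projective dimension one. Hence duality and universal coefficients identify $H_2(E,\partial E)$ with the conjugate dual of $H_2(E)$. The sequence of the pair $(E,\partial E)$ becomes
\[\La^{m+n}\xrightarrow{\ \lambda\ }\La^{m+n}\to H_1(\partial E)\to0.\]
The infinite cyclic cover of $\partial E$ is an $\R$-bundle over $\Sigma$, and $t$ preserves each fibre. Therefore $H_1(\partial E)\cong H_1(\Sigma;\Z)\cong\Z^{m+n}$, with $t$ acting trivially. A surjection from $\La^{m+n}$ to this module has kernel exactly $(t-1)\La^{m+n}$, because a surjective endomorphism of $\Z^{m+n}$ is injective. So $\lambda$ has image $(t-1)\La^{m+n}$, which means that
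\[G:=(t^{-1}-1)^{-1}\lambda\]
has entries in $\La$ and is invertible over $\La$. It is $t$-skew because $\lambda$ is Hermitian, and its upper left block is $[V]$. Thus $G$ is an $n$-completion of $[V]$.
\end{proof}

This proves Theorem~\ref{thm:all}.

\section{(2) is equivalent to (4) for boundary links}\label{sec:alg}

The rest of the argument is algebra. We remove the zero block of Lemma~\ref{lem:Bl}, express completions in terms of linking forms, and then pass from $t$-skew to Hermitian matrices.

\begin{lemma}\label{lem:zero}
Let $U$ be $t$-skew. Then $0_{r-1}\oplus U$ has a $(2g+r-1)$-completion if and only if $U$ has a $2g$-completion.
\end{lemma}

\begin{proof}
If $G_0$ is a $2g$-completion of $U$, then
\begin{equation}\label{eq:zero}
\bp0&0&I_{r-1}\\0&G_0&*\\-tI_{r-1}&*&*\ep,
\end{equation}
with each $*$ equal to zero, is a completion of $0_{r-1}\oplus U$ of the required size.

Conversely, let $G$ be such a completion. Its first $r-1$ rows vanish outside the last $2g+r-1$ columns, where they define a surjection $\La^{2g+r-1}\to\La^{r-1}$. The kernel is free of rank $2g$ by \ref{S}. So after a change of the last $2g+r-1$ basis vectors, $G$ has the form \eqref{eq:zero}. Here $G_0$ is $t$-skew, has upper left block $U$, and satisfies $\det G_0\doteq\det G\doteq1$.
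\end{proof}

\begin{lemma}\label{lem:glue}
Let $U$ be $t$-skew with $\det U\neq0$. Then $U$ has a $k$-completion if and only if $\ell_U\cong\ell_D$ for some $t$-skew matrix $D$ over $\La$ of size $k$ with $\det D\neq0$.
\end{lemma}

\begin{proof}
For $G$ as in \eqref{eq:G}, consider the Schur complement $S:=C+tB^*U^{-1}B$. It satisfies
\begin{equation}\label{eq:schur}
\det G=\det U\cdot\det S,\qquad G\bp-U^{-1}By\\y\ep=\bp0\\Sy\ep.
\end{equation}
If a nonsingular matrix over $\Q(t)$ is $t$-skew, then so is $t$ times its inverse. In particular, $S$ is $t$-skew exactly when $C$ is.

Suppose that $G$ is a $k$-completion. Then $S^{-1}$ is the lower right block of $G^{-1}$, so $D:=tS^{-1}$ is a $t$-skew matrix over $\La$. The map $B\colon\La^k\to\coker U$ is onto, because the first block row of $G$ is onto. By \eqref{eq:schur} and the invertibility of $G$, for $y\in\La^k$ the vector $U^{-1}By$ has entries in $\La$ if and only if $Sy$ does. So the kernel of this map is $D\La^k$. Finally $B^*U^{-1}B=D^{-1}-t^{-1}C$, so $B$ induces an isometry from $\ell_D$ to $\ell_U$.

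Conversely, lift an isometry from $\ell_D$ to $\ell_U$ to a matrix $B$ over $\La$. Then $C:=tD^{-1}-tB^*U^{-1}B$ has entries in $\La$ and is $t$-skew. The resulting matrix $G$ has $S=tD^{-1}$. Since $U$ and $D$ present isomorphic modules, $\det U\doteq\det D$. Hence $\det G\doteq1$ by \eqref{eq:schur}.
\end{proof}

Put $s:=1-t$, so that $\overline s=-t^{-1}s$. If $\Delta\in\La$ satisfies $\Delta(1)=\pm1$, then $\Delta$ and $s$ generate the unit ideal. So $s$ acts bijectively on every module annihilated by $\Delta$. Below we divide $2g\times2g$ matrices into $g\times g$ blocks, and put $Q:=sI_g\oplus I_g$.

\begin{lemma}\label{lem:rescale}
Among $2g\times2g$ matrices over $\La$, the equation $Q^*DQ=sA$ defines a bijection between the $t$-skew matrices $D$ with $D_{22}(1)=0$ and the Hermitian matrices $A$ with $A_{11}(1)=0$. It satisfies $\det A\doteq\det D$. If $\det D(1)=\pm1$, then $\ell_A\cong s\ell_D$.
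\end{lemma}

\begin{proof}
The equation says that
\[A=\bp\overline sD_{11}&-t^{-1}D_{12}\\D_{21}&s^{-1}D_{22}\ep,\]
and $A$ is Hermitian exactly when $D$ is $t$-skew. The first two claims follow.

We have $Q^*D=A(sQ^{-1})$ and $s(Q^*)^{-1}A=DQ$, where $sQ^{-1}$ and $s(Q^*)^{-1}$ have entries in $\La$. So $Q^*$ induces a map $\coker D\to\coker A$, and $s(Q^*)^{-1}$ induces a map back. Both composites are multiplication by $s$, which is bijective if $\det D(1)=\pm1$. In that case $Q^*$ induces an isomorphism. It is an isometry from $s\ell_D$ to $\ell_A$ because $QA^{-1}Q^*=sD^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$ and $U$ from Lemma~\ref{lem:Bl}, and put $\Delta:=\det U$. By Theorem~\ref{thm:all}, it suffices to show that (2) is equivalent to (4) for this $V$.

By Lemmas~\ref{lem:zero} and~\ref{lem:glue}, condition (4) says that $\ell_U\cong\ell_D$ for a nonsingular $t$-skew matrix $D$ of size $2g$. Forms on $\coker U$ take values in $\Delta^{-1}\La/\La$, where $s$ acts bijectively, and $\Bl_L\cong s\ell_U$. So (4) is equivalent to the statement that
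\begin{equation}\label{eq:D}
\Bl_L\cong s\ell_D\quad\text{for some nonsingular $t$-skew matrix $D$ over $\La$ of size $2g$.}
\end{equation}
A matrix $D$ as in \eqref{eq:D}, or $A$ as in (2), presents the module $\coker U$. Its determinant therefore equals $\Delta$ up to a unit, and so the matrix is unimodular at $t=1$.

Suppose that \eqref{eq:D} holds. Then $D(1)$ is skew-symmetric and unimodular, so after an integral change of basis $D_{22}(1)=0$. Lemma~\ref{lem:rescale} gives a Hermitian matrix $A$ of size $2g$ presenting $\Bl_L$. The matrix $A(1)$ is nonsingular and has a zero diagonal block of half its size, so it has signature zero. This is (2).

Suppose that (2) holds. By \ref{M}, after an integral change of basis $A_{11}(1)=0$. Lemma~\ref{lem:rescale} then gives a matrix $D$ as in \eqref{eq:D}.
\end{proof}

\end{document}
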